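# Persistent Quantum Reduction of Thermodynamic Irreversibility at Large Particle Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** A controller that knows only the mean energy and a coarse spatial record pays an entropy cost when it drives a system in finite time. Recent numerical work found this cost to be lower in a few-boson Bose–Hubbard chain than in the matched classical field, with an advantage that faded as particles were added. We determine the large-particle-number limit of this advantage for every even lattice length, every repulsive coupling, and every protocol that ends with a nonzero mean-field current. The limit is an explicit, strictly positive function of temperature. At fixed temperature the reduction therefore survives for arbitrarily many particles, and under strong confinement it grows at least linearly with the lattice length. The reported fading follows from raising the temperature together with the particle number. At matched thermal resources, the surviving reduction gives more work per cycle.

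*Introduction.*— A thermodynamic description keeps a few numbers and discards the rest. Microscopic motion preserves the discarded information, but a controller cannot use it, and the loss appears as entropy generation. The size of the loss depends on the mechanics of the working medium. A quantum medium and a classical one can therefore perform differently when driven and observed in the same way.

Jaynes' principle assigns a state to the retained data [1]. Observational entropy makes the retained measurement explicit, in both quantum and classical mechanics [2], and the two constructions have been combined [3]. Quantum corrections to entropy production have also been computed for driven Brownian motion [4].

Ahmadi [5] turned the comparison into a definite test. A Bose–Hubbard chain and its classical field undergo the same confinement ramp, and the observer keeps the mean energy and the distribution of particles between the two halves. Simulations with up to seven bosons on four sites, and up to four on six sites, gave a smaller entropy generation on the quantum side. The gap shrank with the particle number $Q$ and was interpreted as a finite-particle effect. Later work on this model [6] treats work statistics and prediction with four bosons. To our knowledge, neither the sign of the gap nor its limit has been derived.

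Here we derive both, using the definitions of Ref. [5]. The scan in that work sets $T\propto Q$, so it changes two things at once. We show that the asymptotic gap is controlled by $T$ alone.

Our tools include the Berezin–Lieb inequalities, which underlie known classical limits of boson Gibbs states [7,8], and the Bogoliubov theory of mean-field bosons [9–11]. These control free energies, fluctuations, and weak limits of observables. The present problem needs two further steps. We must solve a noncommuting maximum-entropy problem whose number of constraints grows with $Q$, and we must find the entropy of a record that resolves single particles.

*Matched quantum–classical dynamics.*— We set $\hbar=k_{\rm B}=1$. The open chain has $L=2\ell$ sites, and $d=L-1$. Let $\mathsf M_0$ be the nearest-neighbor hopping matrix with entries $-J<0$, let $\chi$ project onto the right half, and put $\mathsf M_\Lambda=\mathsf M_0+\Lambda\chi$. Write $d\Gamma(\mathsf M)=\sum_{ij}\mathsf M_{ij}a_i^\dagger a_j$. For $g\ge0$, the $Q$-boson Hamiltonian and the classical energy per particle are

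$$
H_\Lambda=d\Gamma(\mathsf M_\Lambda)+\frac{g}{2(Q-1)}\sum_jn_j(n_j-1),\qquad
h_\Lambda(z)=z^\dagger\mathsf M_\Lambda z+\frac g2\sum_j|z_j|^4 .
$$

The unit vector $z$ is a point of $CP^{d}$, with normalized invariant measure $\mu$. It obeys $i\dot z_j=(\mathsf M_{\Lambda(t)}z)_j+g|z_j|^2z_j$.

At point $B$ both media are canonical at temperature $T$:

$$
\rho_B\propto e^{-H_{\Lambda_0}/T},\qquad f_B\propto e^{-h_{\Lambda_0}/\theta},\qquad \theta=T/Q .
$$

They are then isolated while a continuous protocol $\Lambda(t)$ takes $\Lambda_0$ to zero in time $\tau$. The endpoint states are $\rho_C$ and $f_C$.

*The common record and its entropy cost.*— Let $P_r$ project onto $N_R=d\Gamma(\chi)=r$. Put $\Omega_r=\operatorname{Tr}P_r$, $\Omega=\sum_r\Omega_r$, and $\pi_r=\Omega_r/\Omega$. Classically, the fraction $x=z^\dagger\chi z$ is divided into consecutive intervals whose phase-space regions $A_r$ satisfy $\mu(A_r)=\pi_r$. The endpoint records are

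$$
p_r^{\rm Q}=\operatorname{Tr}P_r\rho_C,\qquad p_r^{\rm cl}=\int_{A_r}f_C\,d\mu .
$$

Let $S_R$ be the largest entropy compatible with the record, and $S_{E,R}$ the largest entropy compatible with both the record and the mean energy. The entropy generation is $\Sigma=S_{E,R}(C)-S(B)$. For $X\in\{{\rm Q},{\rm cl}\}$ it splits exactly as

$$
\Sigma^X=I^X-D(p^X\Vert\pi)-\mathcal A^X. \tag{1}
$$

Here $D$ is the relative entropy, $I^{\rm Q}=\ln\Omega-S(\rho_B)$, and $I^{\rm cl}=\int f_B\ln f_B\,d\mu$. The term $\mathcal A=S_R-S_{E,R}$ is the information that the energy resolves at the endpoint.

*The crossover law.*— The function $h_{\Lambda_0}$ has a unique, nondegenerate minimum $z^0$, with value $h_{\min}$. Let $z(t)$ be the trajectory starting there, and let $x_*=x(z(\tau))$. We assume that it ends with a nonzero current through the central bond:

$$
\operatorname{Im}\big[\bar z_\ell(\tau)\,z_{\ell+1}(\tau)\big]\ne0. \tag{2}
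$$

For the linear ramp of Ref. [5] with $\Lambda_0\neq0$, this holds for all durations outside a discrete set (Note 1).

Choose canonical normal coordinates at $z^0$, so that to second order

$$
Q(h_{\Lambda_0}-h_{\min})=\tfrac12\sum_{k=1}^d\omega_k(q_k^2+q_k'^2),\qquad 0<\omega_1\le\dots\le\omega_d .
$$

The $\omega_k$ are the Bogoliubov frequencies. The flow linearized around $z(t)$ expresses the final record fluctuation as

$$
\sqrt Q\,(x-x_*)=\sum_k(s_kq_k+s_k'q_k'). \tag{3}
$$

Define weights $c_k\propto(s_k^2+s_k'^2)/\omega_k$ with $\sum_kc_k=1$. Neither $\omega_k$ nor $c_k$ depends on $Q$ or $T$. Finally, put

$$
u_k=\frac{\omega_k}{2T},\qquad \varphi(u)=u\coth u-1-\ln\frac{\sinh u}{u}.
$$

**Theorem 1.** *Fix $L$, $J>0$, $g\ge0$, and a protocol satisfying (2). Let $Q\to\infty$ along any sequence of temperatures with $QT/J\to\infty$. Then*

$$
\Sigma^{\rm cl}-\Sigma^{\rm Q}=\Delta(T)+o(1),\qquad
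\Delta(T)=\sum_{k=1}^{d}\varphi(u_k)-\frac12\ln\sum_{k=1}^dc_k\,u_k\coth u_k. \tag{4}
$$

*If $T$ also stays bounded, then $\Sigma^{\rm Q}=(L-\frac32)\ln Q+O(1)$.*

The theorem covers fixed temperature, the scaling $T\propto Q$, and all intermediate scalings. It also allows $T\to0$, provided the classical fluctuations still span many record regions. The proof is in Notes 1–5.

*The quantum reduction and its mechanism.*— The two terms of (4) compete. The first is the excess of the initial quantum entropy over its classical counterpart, and it favors the quantum medium. The second comes from quantum broadening of the final record, and it favors the classical medium. The endpoint term $\mathcal A$ has the same limit on both sides and cancels. The first term always wins.

**Theorem 2.** *Let $\tilde\varphi(u)=\varphi(u)-\frac12\ln(u\coth u)$. Both $\varphi$ and $\tilde\varphi$ are positive and increasing for $u>0$, and*

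$$
\Delta(T)\ge\sum_{k<d}\varphi(u_k)+\tilde\varphi(u_d)>0. \tag{5}
$$

*The function $\Delta$ is strictly decreasing. It is $O(T^{-2})$ as $T\to\infty$, and it equals $(L-\frac32)\ln(J/T)+O(1)$ as $T\to0$. If $\Lambda_0>g$, then*

$$
\Delta(T)\ge\Big(\frac L2-1\Big)\varphi(u_*)+\tilde\varphi(u_*),\qquad u_*=\frac{\Lambda_0-g}{2T}. \tag{6}
$$

The lower bounds do not depend on the shape or duration of the ramp. Together, the theorems give three regimes.

1. **Fixed temperature.** The gap tends to a positive constant, which by (6) is at least proportional to $L$. The representative parameters of Ref. [5] are $L=4$, $g=1.3J$, $\Lambda_0=20J$, and $T=5J$. They give $u_*=1.87$, $\varphi(u_*)\approx0.434$, and $\tilde\varphi(u_*)\approx0.097$. The limiting gap thus exceeds $0.53$ for every duration satisfying (2). The value reported for four bosons at this temperature, with $J\tau=20$, is $0.137$.

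2. **Temperature proportional to $Q$.** The gap tends to zero. This proves the fading suggested by the scan in Ref. [5] and identifies the rising temperature as its cause.

3. **Falling temperature.** For $T=JQ^{-a}$ with $0<a<1$, the gap diverges and $\Sigma^{\rm Q}/\Sigma^{\rm cl}\to1/(1+a)$. Even the relative reduction then survives.

*Completing the cycle.*— Reference [5] closes the stroke into a cycle controlled by the energy and record alone. The closure assumes quasistatic isotherms and complete thermalization. For hot heat input $Q_h$, the delivered work is

$$
W^X=Q_h(1-T_c/T_h)-T_c\Sigma^X. \tag{7}
$$

Fix $T_h=T$. The hot isotherm starts from a Gibbs state of a positive multiple of $H_0$, or of $h_0$. As the multiple varies, its entropy covers $(0,\ln\Omega)$ quantum mechanically and $(-\infty,0)$ classically. Any fixed $Q_h$ with $0<Q_h<T_h\lim_Q S(\rho_B)$ can therefore be imposed on both media. Then

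$$
\frac{W^{\rm Q}-W^{\rm cl}}{T_c}\longrightarrow\Delta(T_h)>0 .
$$

Medium $X$ delivers positive work exactly when $1/T_c>1/T_h+\Sigma^X/Q_h$. There is thus a window in $1/T_c$, of limiting width $\Delta(T_h)/Q_h$, in which only the quantum cycle is an engine.

Because $\Sigma^X$ grows logarithmically, either engine needs a cold temperature of order $1/\ln Q$ or lower. For $T_c=bQ_h/\ln Q$ with $0<b<1/(L-\frac32)$, both engines run. Their efficiencies then differ by $[b\Delta(T_h)+o(1)]/\ln Q$ in favor of the quantum one.

*Limits of the ordering.*— When $T\to\infty$, the remainder in (4) can dominate and reverse the sign.

**Proposition 3.** *For $g=0$ and a protocol satisfying (2),*

$$
\lim_{T\to\infty}\frac{\Sigma^{\rm Q}}{\Sigma^{\rm cl}}=1+\frac LQ+O(Q^{-2}).
$$

For every sufficiently large $Q$, the classical medium is therefore less irreversible once the temperature is high enough. The particle number needed for the ordering must depend on $T$.

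*Discussion.*— The reduction does not require few particles. A large condensate still has $L-1$ collective modes, and their quantization matters unless $T$ is large compared with their frequencies. Each mode adds to the initial entropy, while the record pays for the broadening of only one collective coordinate. The gain from the stiffest mode already exceeds that cost.

Our results are asymptotic, and we give no explicit threshold for $Q$. They concern canonical preparations, so they do not cover the strictly matched preparation of Ref. [5]. They also exclude endpoints that violate (2), and we have not checked that condition for the particular duration $J\tau=20$.

---

# Supplementary Material

We set $J=1$. Positive constants $c,C$ depend on the chain and the protocol, but not on $Q$ or $T$. Records are extended by zero outside $0\le r\le Q$. Under $\mu$, the fraction $x$ has the Beta$(\ell,\ell)$ density $w(x)$. The multiplicities are

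$$
\Omega_r=\binom{r+\ell-1}{r}\binom{Q-r+\ell-1}{Q-r},\qquad \Omega=\binom{Q+d}{d}.
$$

Hence $Q\pi_r-w(r/Q)\to0$ uniformly in $r$, and $|\ln\pi_r|\le C\ln Q$.

## Supplementary Note 1. The classical field and its record

### A. The initial minimum

Replacing $z_j$ by $|z_j|$ does not raise $h_{\Lambda_0}$, so there is a nonnegative minimizer $z^0$. Put $\mathsf Y=\operatorname{diag}((z_j^0)^2)$. The Euler–Lagrange equation is $\mathsf Fz^0=0$, where $\mathsf F=\mathsf M_{\Lambda_0}+g\mathsf Y-\lambda$ and $\lambda=h_{\min}+\frac g2\operatorname{tr}\mathsf Y^2$. By Perron–Frobenius, every $z_j^0$ is positive, $\mathsf F\ge0$, and $z^0$ spans the kernel of $\mathsf F$. Direct expansion gives

$$
h_{\Lambda_0}(z)-h_{\min}=z^\dagger\mathsf Fz+\frac g2\sum_j\big(|z_j|^2-\mathsf Y_{jj}\big)^2. \tag{S1}
$$

The minimum is therefore unique on $CP^d$ and nondegenerate.

Write $z=\sqrt{1-|\zeta|^2}\,z^0+\zeta$ with $\zeta\perp z^0$. This is a canonical chart, in which $\mu$ is $d!/\pi^d$ times Lebesgue measure on the unit ball. For $\sqrt Q\,\zeta=(q+iq')/\sqrt2$, the quadratic part of $Q$ times (S1) is $\frac12q\cdot(\mathsf F+2g\mathsf Y)q+\frac12q'\cdot\mathsf Fq'$. Thus the $\omega_k^2$ are the nonzero eigenvalues of

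$$
\mathsf F^{1/2}(\mathsf F+2g\mathsf Y)\mathsf F^{1/2}\ge\mathsf F^2. \tag{S2}
$$

### B. The current condition

For the linear ramp, rescale time to $[0,1]$. The endpoint is then a real-analytic function of $\tau$, with expansion

$$
z^0-i\tau\big(\lambda-\tfrac12\Lambda_0\chi\big)z^0+O(\tau^2).
$$

The left side of (2) equals $\frac12\tau\Lambda_0z^0_\ell z^0_{\ell+1}+O(\tau^2)$. It is not identically zero, so its zeros are isolated.

Condition (2) implies $0<x_*<1$. The linear form (3) is then nonzero, because $x$ has nonzero gradient at $z(\tau)$ and the linearized flow is invertible. Moreover, rotating the phase of the right half preserves $x$ and changes $h_0$ at first order. Hence

$$
\min_{x=x_*}h_0<h_0(z(\tau))<\max_{x=x_*}h_0. \tag{S3}
$$

### C. Location of the matched regions

Under $\pi$, the number $r+\ell$ is the $\ell$th smallest element of a uniformly random $d$-subset of $\{1,\dots,Q+d\}$. Under $\mu$, the fraction $x$ is the $\ell$th smallest of $d$ independent uniform variables $U_i$ on $[0,1]$.

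Build the subset by selecting, at step $i$, the $\lceil U_i(Q+d-i+1)\rceil$th unused element. That element lies in $[QU_i,QU_i+L]$. Sorting preserves these bounds, so the coupling has $|r-Qx|\le\ell$. Comparing the two distribution functions gives

$$
|x-r/Q|\le C/Q\quad\text{on }A_r. \tag{S4}
$$

Near $x_*$, the intervals have width $(1+o(1))/Q$, since $Q\pi_r-w(r/Q)\to0$.

### D. Concentrated classical states

We have $f_C\propto e^{-k/\theta}$, where $k$ is $h_{\Lambda_0}-h_{\min}$ transported by the flow. The function $k$ is smooth and nonnegative, with a single nondegenerate zero at $z(\tau)$. Consequently, for all $\theta>0$,

$$
|\nabla k|^2\le Ck,\qquad \int k\,f_C\,d\mu\le C\theta,\qquad \int k^2f_C\,d\mu\le C\theta^2. \tag{S5}
$$

The same bounds hold at intermediate times.

Suppose now that $\theta\to0$ and $QT\to\infty$. Laplace's method in the canonical chart gives

$$
I^{\rm cl}=d\ln Q-\ln d!-\sum_k(1-\ln2u_k)+o(1). \tag{S6}
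$$

Near $z(\tau)$ we may use $x$ as a coordinate, and $f_C\le C\theta^{-d}e^{-c\,\mathrm{dist}(z,z(\tau))^2/\theta}$. By dominated convergence, the density of $(x-x_*)/\sqrt\theta$ converges locally uniformly to a centered Gaussian. By (3), its variance is $v^{\rm cl}/T$, where

$$
v^{\rm cl}=\sum_k(s_k^2+s_k'^2)\,T/\omega_k .
$$

For a record $p$, define its *step density at scale $a$* by $G(y)=a\,p_{\lfloor Qx_*+ay\rfloor}$. The Shannon and differential entropies obey $S(p)=S(G)+\ln a$.

The record intervals are narrow compared with $\sqrt\theta$, because $QT\to\infty$. By (S4) and Scheffé's lemma, the step density of $p^{\rm cl}$ at scale $\sqrt{QT}$ converges in $L^1$ to the Gaussian above. The Gaussian bound on $f_C$ also gives

$$
\max_rp_r^{\rm cl}\le\frac{C}{\sqrt{QT}},\qquad \sum_rp_r^{\rm cl}(r-Qx_*)^2\le CQT. \tag{S7}
$$

## Supplementary Note 2. What the mean energy resolves

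Let $\mu_x$ be the law of $z=\sqrt{1-x}\,\alpha+\sqrt x\,\gamma$, where $\alpha$ and $\gamma$ are independent uniform unit vectors on the left and right halves. This is $\mu$ conditioned on $x$. For a probability measure $\nu$ on $[0,1]$, put

$$
\kappa(x,y)=\ln\int e^{-yh_0}d\mu_x,\qquad \kappa(y)=\int\kappa(x,y)\,\nu(dx).
$$

Call $(\nu,e)$ *interior* if $e$ lies strictly between the $\nu$-averages of the minimum and the maximum of $h_0$ at fixed $x$. In that case $\kappa$ is strictly convex, and $e=-\kappa'(y_*)$ for a unique real $y_*$.

**Lemma 1.** *Suppose the records have positive entries, $\sum_rp_r\delta_{r/Q}\to\nu$ weakly, and the energies per particle satisfy $e_Q\to e$, with $(\nu,e)$ interior. Then*

$$
\mathcal A^{\rm cl}\to\mathcal A_\infty:=-y_*e-\kappa(y_*).
$$

*If also $\sum_r|p_{r+1}-p_r|\to0$, then $\mathcal A^{\rm Q}\to\mathcal A_\infty$.*

### A. Classical part

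Maximum-entropy duality gives

$$
\mathcal A^{\rm cl}=\sup_y\Big[-ye_Q-\sum_rp_r\ln\Big(\pi_r^{-1}\int_{A_r}e^{-yh_0}d\mu\Big)\Big].
$$

By (S4), these concave functions converge locally uniformly to $-ye-\kappa(y)$. The limit has a unique maximizer, so the suprema converge.

### B. Averages within a quantum sector

Write $\langle O\rangle_r=\operatorname{Tr}(P_rO)/\Omega_r$. Let $O$ be a fixed polynomial in the bounded operators $a_i^\dagger a_j/Q$. Its *symbol* $o$ is obtained by substituting $\bar z_iz_j$ for these operators.

Normal ordering changes $O$ by $O(1/Q)$ in norm. By Schur's lemma, $P_r/\Omega_r$ is the uniform mixture of states with $Q-r$ bosons in $\alpha$ and $r$ bosons in $\gamma$. Evaluating normally ordered monomials in this mixture gives

$$
\sup_r\Big|\langle O\rangle_r-\int o\,d\mu_{r/Q}\Big|\to0. \tag{S8}
$$

Call a sequence of operators *regular*, with continuous symbol $o$, if for each $\varepsilon>0$ some fixed polynomial approximates it within $\varepsilon$ in norm for large $Q$ and has a symbol uniformly within $\varepsilon$ of $o$. Equation (S8) extends to regular sequences. Sums and products of regular sequences are regular. By the Weierstrass theorem, so are continuous functions of self-adjoint ones. In particular, $\hat h=H_0/Q$ and $\hat x=N_R/Q$ are regular, with symbols $h_0$ and $x$.

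### C. Quantum lower bound

Put $\sigma_R=\sum_rp_rP_r/\Omega_r$. Then $\mathcal A^{\rm Q}$ is the minimum of $D(\sigma\Vert\sigma_R)$ over states with the prescribed record and energy.

Take $O=-y_*\hat h-\kappa(\hat x,y_*)$. The Gibbs variational principle and the Golden–Thompson inequality give

$$
D(\sigma\Vert\sigma_R)\ge\operatorname{Tr}\sigma O-\ln\operatorname{Tr}\sigma_Re^{O}.
$$

The first term is fixed by the constraints and tends to $\mathcal A_\infty$. By (S8), $\langle e^O\rangle_r\to1$ uniformly in $r$, so the second term tends to zero.

### D. Quantum upper bound

For fixed $y$, define

$$
Z=\sum_r\langle e^{-y\hat h}\rangle_rP_r,\qquad K=Z^{-1/2}e^{-y\hat h}Z^{-1/2},\qquad \sigma_y=\sigma_R^{1/2}K\sigma_R^{1/2}.
$$

Since $\langle K\rangle_r=1$, the state $\sigma_y$ has exactly the record $p$. By (S8), $Z-e^{\kappa(\hat x,y)}\to0$ in norm. Thus $K$ is regular, with symbol $e^{-yh_0-\kappa(x,y)}$, and its spectrum stays in a compact subset of $(0,\infty)$.

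The relative entropy is at most the Belavkin–Staszewski entropy [12]. Here this inequality reads

$$
D(\sigma_y\Vert\sigma_R)\le\operatorname{Tr}(\sigma_RK\ln K)\longrightarrow y\kappa'(y)-\kappa(y). \tag{S9}
$$

We next compute the energy. The operator $\hat h$ changes $r$ by at most one, so in Hilbert–Schmidt norm

$$
\begin{aligned}
\Vert[\sigma_R^{1/2},\hat h]\Vert_2^2
&\le C\sum_r\min(\Omega_r,\Omega_{r+1})\Big(\sqrt{p_{r+1}/\Omega_{r+1}}-\sqrt{p_r/\Omega_r}\Big)^2\\
&\le C\sum_r|p_{r+1}-p_r|+C\sum_r(p_r+p_{r+1})(1-\sqrt{\varrho_r})^2 .
\end{aligned}
$$

Here $\varrho_r$ is the smaller of $\Omega_r,\Omega_{r+1}$ divided by the larger. It tends to one as $\min(r,Q-r)\to\infty$. The hypothesis forces $\max_rp_r\to0$, so any bounded number of sectors near the two ends has vanishing weight. Both sums therefore tend to zero, and

$$
\operatorname{Tr}\hat h\sigma_y=\operatorname{Tr}\sigma_R\hat hK+o(1)\longrightarrow-\kappa'(y).
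$$

Choose $y_-<y_*<y_+$. For large $Q$, a mixture of $\sigma_{y_-}$ and $\sigma_{y_+}$ has energy exactly $e_Q$, and it still has record $p$. Apply convexity of $D$ and (S9), then let $y_\pm\to y_*$. This gives $\limsup\mathcal A^{\rm Q}\le\mathcal A_\infty$. ∎

## Supplementary Note 3. Temperatures above the hopping scale

Let $|z\rangle$ be the state with all $Q$ bosons in $z$, so that $\langle z|H_\Lambda|z\rangle=Qh_\Lambda(z)$. Define $\Phi(f)=\int f\,|z\rangle\langle z|\,d\mu$. This channel maps the uniform density to the maximally mixed state.

**Lemma 2.** *For $T\ge1$,*

$$
|I^{\rm Q}-I^{\rm cl}|\le CT^{-1/2},\qquad \operatorname{Tr}\rho_BH_{\Lambda_0}-Qh_{\min}\le CT, \tag{S10}
$$

$$
\Vert\rho_C-\Phi(f_C)\Vert_1+\Vert p^{\rm Q}-p^{\rm cl}\Vert_1\le C(T^{-1/2}+Q^{-1}). \tag{S11}
$$

### A. Equilibrium

On the $Q$-boson space, $a_ia_j^\dagger$ has upper symbol $(Q+L)z_i\bar z_j$, and $a_j^2a_j^{\dagger2}$ has upper symbol $(Q+L)(Q+L+1)|z_j|^4$. Antinormal ordering therefore gives

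$$
H_{\Lambda_0}=\Omega\int H^+(z)\,|z\rangle\langle z|\,d\mu,\qquad |H^+-Qh_{\Lambda_0}|\le C .
$$

The Berezin–Lieb inequalities [7] state that, for $\beta>0$,

$$
\int e^{-\beta Qh_{\Lambda_0}}d\mu\le\Omega^{-1}\operatorname{Tr}e^{-\beta H_{\Lambda_0}}\le\int e^{-\beta H^+}d\mu .
$$

Let $\Psi^{\rm cl}(s)$ and $\Psi^{\rm Q}(s)$ be the logarithms of the first two expressions at $\beta=s/T$. On $[\frac12,\frac32]$ we have $0\le\Psi^{\rm Q}-\Psi^{\rm cl}\le C/T$. On the same interval, (S5) gives $(\Psi^{\rm cl})''\le C$.

Since $\Psi^{\rm Q}$ is convex, difference quotients with step $\frac12T^{-1/2}$ show that the two derivatives at $s=1$ differ by at most $CT^{-1/2}$. Now $I=\Psi'(1)-\Psi(1)$, and the total mean energy is $-T\Psi'(1)$. Together with (S5), this proves (S10).

Monotonicity of relative entropy under $\Phi$ gives $S(\Phi(f_B))\ge\ln\Omega-I^{\rm cl}$. Hence

$$
D(\Phi(f_B)\Vert\rho_B)\le\Psi^{\rm Q}(1)-\Psi^{\rm cl}(1)\le C/T .
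$$

Pinsker's inequality yields $\Vert\Phi(f_B)-\rho_B\Vert_1\le CT^{-1/2}$.

### B. Evolution

We use the exact phase-space equation of Ref. [13]. On unnormalized states $|z\rangle$, the Hamiltonian acts as the differential operator

$$
\sum_{ij}(\mathsf M_\Lambda)_{ij}z_j\partial_i+\frac{g}{2(Q-1)}\sum_jz_j^2\partial_j^2 .
$$

Write $\langle z|O|z\rangle=|z|^{2Q}o(z)$. In the commutator, the terms without derivatives of $o$ cancel. What remains is

$$
\langle z|i[H_\Lambda,O]|z\rangle=\mathcal Lo+(Q-1)^{-1}\mathcal Do .
$$

Here $\mathcal L$ differentiates along the classical flow. The operator $\mathcal D$ has order at most two, with smooth coefficients independent of $Q$.

Take $\Vert O\Vert\le1$ and evolve $O$ backward from time $\tau$. Its symbol satisfies $|o_t|\le1$. Let $f_t$ be the classical density. In $\frac{d}{dt}\int f_to_t\,d\mu$ the Liouville terms cancel, and integration by parts gives

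$$
\Big|\frac{d}{dt}\int f_to_t\,d\mu\Big|\le\frac CQ\Vert f_t\Vert_{W^{2,1}}\le\frac CQ\Big(1+\frac1\theta\Big).
$$

The last step uses (S5). The quantum evolution of $\Phi(f_B)$ is thus within $C(Q^{-1}+T^{-1})$ of $\Phi(f_C)$ in trace norm. With part A, this bounds the first term in (S11).

### C. The two records

The record of $\Phi(f_C)$ is the binomial mixture

$$
\tilde p_r=\int\binom Qr x^r(1-x)^{Q-r}f_C\,d\mu .
$$

We compare it with $p^{\rm cl}$ by a coupling. Draw $r$ from $\pi$, and draw $\alpha,\gamma$ as in Note 2. Given $r$, independently draw $x$ from Beta$(r+\ell,Q-r+\ell)$ and $x'$ from $w$ conditioned on the $r$th interval. Form $z$ and $z'$ from $x$ and $x'$, using the same $\alpha,\gamma$.

Both points have law $\mu$. Given $z$, the label $r$ is binomial with parameters $(Q,x)$. Given $z'$, it is determined. Therefore

$$
\Vert\tilde p-p^{\rm cl}\Vert_1\le\mathbb E\,|f_C(z)-f_C(z')| .
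$$

Put $\delta=|z-z'|$. We have $(\sqrt a-\sqrt b)^2\le(a-b)^2/\max(a,b)\le|a-b|$. Apply this to the right and left fractions, using the binomial variance, the beta variance, and (S4). It gives $\mathbb E[\delta^2|z]\le C/Q$ and $\mathbb E[\delta^2|z']\le C/Q$.

By (S5), $|k(z)-k(z')|\le C\delta(\sqrt{k(z)}+\delta)$, and the same holds with the points exchanged. Also,

$$
|f_C(z)-f_C(z')|\le\max\{f_C(z),f_C(z')\}\,|k(z)-k(z')|/\theta .
$$

Conditioning on each point in turn gives

$$
\Vert\tilde p-p^{\rm cl}\Vert_1\le\frac C\theta\Big(\sqrt{\frac\theta Q}+\frac1Q\Big)\le CT^{-1/2}.
$$

This completes (S11). ∎

## Supplementary Note 4. Condensate fluctuations and the quantum record

Parts A and B adapt the excitation method of Refs. [9,10] to the driven finite chain. The resulting central limit theorem is of the type proved in Ref. [11]. Part C strengthens it to convergence of densities.

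### A. Expansion around the moving condensate

Choose a continuously differentiable orthonormal basis whose first vector is $z(t)$. Omit the occupation of this vector. The Hilbert space becomes the subspace $\mathcal N\le Q$ of a $d$-mode Fock space, with annihilation operators $b_k$ and number operator $\mathcal N$. The condensate occupation becomes $Q-\mathcal N$, and exciting one particle into mode $k$ becomes $b_k^\dagger\sqrt{Q-\mathcal N}$.

Insert these expressions into the generator in the moving basis and subtract its scalar part. Call the result $G_Q(t)$, and extend it by $c\mathcal N$ on $\mathcal N>Q$. The linear terms of order $\sqrt Q$ cancel because $z(t)$ solves the field equation. The quadratic part $G(t)$ is the normally ordered quantization of the generator of the linearized classical flow.

The remaining terms are cubic terms with coefficient $O(Q^{-1/2})$, quartic terms with coefficient $O(Q^{-1})$, and relative corrections $O((\mathcal N+1)/Q)$ from the factors $Q-\mathcal N$. Each term changes $\mathcal N$ by at most two. Since $\mathcal N\le Q$ on the physical subspace,

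$$
\Vert(G_Q-G)\psi\Vert\le CQ^{-1/2}\Vert(\mathcal N+1)^{3/2}\psi\Vert,\qquad \pm i[G_Q,\mathcal N]\le C(\mathcal N+1). \tag{S12}
$$

The same substitution applies to $K_Q=H_{\Lambda_0}-Qh_{\min}$, extended in the same way. It obeys the first bound with the quadratic operator $K_\infty=\frac12\sum_k\omega_k(q_k^2+q_k'^2)+\text{const}$.

The interaction equals $\frac g{2Q}\sum_jn_j^2+O(1)$. Completing the square as in (S1) therefore gives

$$
K_Q\ge d\Gamma(\mathsf F)-C\ge c\mathcal N-C. \tag{S13}
$$

The thermal energy increases with $T$, so (S10) and (S13) give $\langle\mathcal N\rangle_B\le C(1+T)$ at every temperature. Grönwall's inequality and (S12) carry this bound to the endpoint.

At the endpoint, $N_R-Qx_*$ consists of terms of size $\sqrt{Q(\mathcal N+1)}$ and $\mathcal N$. Thus

$$
\langle\mathcal N\rangle_C\le C(1+T),\qquad \sum_rp^{\rm Q}_r(r-Qx_*)^2\le CQ(1+T). \tag{S14}
$$

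### B. Bounded temperature

Let $T\to T_\infty\in[0,\infty)$. Vectors with finitely many excitations form a core for $K_\infty$, and $K_Q\to K_\infty$ on them. The resolvents therefore converge strongly.

By (S13), these resolvents, taken at a sufficiently negative point, are bounded above by the compact operator $(c\mathcal N+1)^{-1}$. Their restrictions to large $\mathcal N$ are uniformly small, so they converge in norm. The eigenvalues and spectral projections converge as well.

The min–max principle and (S13) give a summable bound on the Gibbs weights and on their entropy terms. The same bound makes the artificial sector $\mathcal N>Q$ negligible. Hence $\rho_B$ converges in trace norm to the Gibbs state of $K_\infty$, and its entropy converges. This includes $T_\infty=0$, since $K_\infty$ has a simple ground state and a positive gap. We obtain

$$
I^{\rm Q}=d\ln Q-\ln d!-\sum_k\big[u_k\coth u_k-\ln(2\sinh u_k)\big]+o(1). \tag{S15}
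$$

The quadratic evolution keeps every moment of $\mathcal N$ bounded on $[0,\tau]$ for initial vectors with finitely many excitations. Duhamel's formula and (S12) then give strong convergence of the propagators. So $\rho_C$ converges in trace norm to the evolved Gaussian state.

On the same core, $(N_R-Qx_*)/\sqrt Q$ converges to the quantized linear part of $\sqrt Q(x-x_*)$. Its exponentials therefore converge strongly, and its characteristic function converges. The Heisenberg equations of $G(t)$ are the linearized classical equations, so the limiting observable is (3). Its law is a centered Gaussian whose variance is the limit of

$$
v^{\rm Q}=\sum_k(s_k^2+s_k'^2)\tfrac12\coth u_k .
$$

By the definition of $c_k$,

$$
v^{\rm Q}/v^{\rm cl}=\sum_kc_k\,u_k\coth u_k. \tag{S16}
$$

### C. Smoothness of the record

Weak convergence does not determine the record entropy. For example, it allows every second outcome to have zero probability. The next bound excludes such oscillations.

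**Lemma 3.** *At every temperature,*

$$
\max_rp_r^{\rm Q}\le\sum_r|p^{\rm Q}_{r+1}-p^{\rm Q}_r|\le C\sqrt{(1+T)/Q}. \tag{S17}
$$

*Proof.* Write $z(\tau)=\sqrt{1-x_*}\,\alpha+\sqrt{x_*}\,\gamma$, with unit vectors on the two halves. Let $a_\alpha,a_\gamma$ annihilate these modes. Regard $\psi=\rho_C^{1/2}$ as a Hilbert–Schmidt vector and put $\psi_r=P_r\psi$, so that $\Vert\psi_r\Vert^2=p_r$. Set $n=1+\langle\mathcal N\rangle_C$.

The operator $\sqrt{1-x_*}\,a_\gamma-\sqrt{x_*}\,a_\alpha$ annihilates a mode orthogonal to $z(\tau)$. Applied to $\psi$, it gives a vector of squared norm at most $n$. Resolve that vector by right-half occupation and use the reverse triangle inequality:

$$
\sum_r\Big(\sqrt{1-x_*}\,\Vert a_\gamma\psi_{r+1}\Vert-\sqrt{x_*}\,\Vert a_\alpha\psi_r\Vert\Big)^2\le n. \tag{S18}
$$

Now $\Vert a_\gamma\psi_r\Vert^2=rp_r-m_r$, where $m_r\ge0$ counts right-half bosons outside $\gamma$. Those bosons are excitations, so $\sum_rm_r\le n$. It follows that

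$$
\big|\Vert a_\gamma\psi_r\Vert-\sqrt{Qx_*p_r}\big|\le\sqrt{m_r}+\frac{|r-Qx_*|}{\sqrt{Qx_*}}\sqrt{p_r}.
$$

By (S14), the squares of the right side sum to at most $C(1+T)$. The same argument compares $\Vert a_\alpha\psi_r\Vert$ with $\sqrt{Q(1-x_*)p_r}$. Substitution in (S18) gives

$$
Qx_*(1-x_*)\sum_r(\sqrt{p_{r+1}}-\sqrt{p_r})^2\le C(1+T).
$$

The Cauchy–Schwarz inequality proves (S17). ∎

At bounded $T$, the step densities of $p^{\rm Q}$ at scale $\sqrt Q$ now have bounded height, total variation, and second moment. Helly's selection theorem makes them relatively compact in $L^1$. Part B identifies every limit, so they converge in $L^1$ to that Gaussian.

## Supplementary Note 5. Proof of the crossover law

### A. Continuity of entropy

We use a standard decomposition argument; compare Ref. [14]. Let $G,G'$ be probability densities on $\mathbb R$, bounded by $M$, with second moments at most $V$. Put $\varepsilon=\frac12\Vert G-G'\Vert_1$, and let $S_2$ be the binary entropy. Then

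$$
|S(G)-S(G')|\le S_2(\varepsilon)+\varepsilon\ln\big(M\sqrt{2\pi eV}\,\varepsilon^{-3/2}\big). \tag{S19}
$$

To see this, write $G=(1-\varepsilon)G_0+\varepsilon G_1$ and $G'=(1-\varepsilon)G_0+\varepsilon G_2$, where $(1-\varepsilon)G_0=\min(G,G')$. Each mixture has entropy between the weighted average of its two parts and that average plus $S_2(\varepsilon)$. For $i=1,2$, the height and moment bounds give

$$
-\ln(M/\varepsilon)\le S(G_i)\le\tfrac12\ln(2\pi eV/\varepsilon).
$$

Subtraction proves (S19).

### B. Three temperature ranges

It suffices to show that every subsequence has a further subsequence on which Theorem 1 holds. We may therefore assume one of the following:

- (i) $T\to T_\infty\in[0,\infty)$.
- (ii) $T\to\infty$ and $T\le Q^{1/4}$.
- (iii) $T>Q^{1/4}$ and $\theta\to\theta_\infty\in[0,\infty]$.

We treat the three terms of (1) in turn.

*Energy-resolved term.* Both records have positive entries, since $\rho_C$ has full rank and $f_C>0$.

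If $\theta\to0$, both media have limiting data $(\nu,e)=(\delta_{x_*},h_0(z(\tau)))$. This follows from (S4), (S5), and (S14). The pair is interior by (S3).

If $\theta_\infty>0$, then $f_C$ converges uniformly to a positive continuous density. By (S11), both media have the limiting data of that density. They are interior because $h_0$ is nonconstant on each level set with $0<x<1$.

In cases (i) and (ii), Lemma 3 gives $\sum_r|p^{\rm Q}_{r+1}-p^{\rm Q}_r|\to0$. In case (iii), $p^{\rm Q}$ is $\ell^1$-close to the binomial mixture $\tilde p$. For a binomial law, the sum of absolute differences is twice its largest probability. This tends to zero uniformly on compact subsets of $0<x<1$, and $\nu$ has no atom at $0$ or $1$. The hypothesis of Lemma 1 thus holds in all cases, and

$$
\mathcal A^{\rm Q}-\mathcal A^{\rm cl}\to0 .
$$

*Initial term.* In case (i), subtracting (S15) from (S6) gives

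$$
I^{\rm cl}-I^{\rm Q}=\sum_k\varphi(u_k)+o(1).
$$

In cases (ii) and (iii), the difference tends to zero by (S10).

*Record term.* Consider cases (i) and (ii). By (S7) and (S14), either record gives probability $O((1+T)/Q)$ to values of $r/Q$ outside any fixed neighborhood of $x_*$. This probability is $o(1/\ln Q)$. Hence

$$
D(p^X\Vert\pi)=-S(p^X)+\ln Q-\ln w(x_*)+o(1).
$$

In case (i), Notes 1D and 4C give $L^1$ convergence of the two step densities to Gaussians, with bounded heights and second moments. Equation (S19) then yields $S(p^X)=\frac12\ln(2\pi e\,Qv^X)+o(1)$. By (S16),

$$
D(p^{\rm Q}\Vert\pi)-D(p^{\rm cl}\Vert\pi)=-\tfrac12\ln\sum_kc_ku_k\coth u_k+o(1).
$$

In case (ii), compare the two step densities at scale $\sqrt Q$. Equations (S7), (S11), (S14), and (S17) give $M\le C\sqrt T$, $V\le CT$, and $\varepsilon\le CT^{-1/2}$. The entropies differ by $O(T^{-1/2}\ln T)$, which tends to zero.

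In case (iii), we have $\varepsilon\le CQ^{-1/8}$. Apply (S19) at scale $Q$, with $M=Q$ and $V\le C$, and use $|\ln\pi_r|\le C\ln Q$. The record terms differ by $O(Q^{-1/8}\ln Q)$.

Insert these results into (1). Case (i) gives (4) directly. In cases (ii) and (iii), both the gap and $\Delta(T)$ tend to zero, so (4) holds there too.

Finally, in case (i) we have $I^{\rm Q}=d\ln Q+O(1)$, $D(p^{\rm Q}\Vert\pi)=\frac12\ln Q+O(1)$, and $\mathcal A^{\rm Q}=O(1)$. This gives the stated growth of $\Sigma^{\rm Q}$. ∎

## Supplementary Note 6. Sign and size of the gap

Both $\varphi$ and $\tilde\varphi$ vanish as $u\to0$. Differentiation gives

$$
\varphi'(u)=\frac1u-\frac u{\sinh^2u}>0,\qquad
\tilde\varphi'(u)=\frac{u}{2\sinh^2u}\Big[\frac{\sinh^2u}{u^2}+\frac{\tanh u}{u}-2\Big].
$$

Positivity of the bracket is the hyperbolic Wilker inequality [15]. We include its short proof.

The derivative of $\sinh u\,(\cosh u)^{-1/3}$ is $\frac23(\cosh u)^{2/3}+\frac13(\cosh u)^{-4/3}$. This exceeds one by the arithmetic–geometric mean inequality. Integration gives $(\sinh u/u)^3>\cosh u$. The first two terms in the bracket therefore have product greater than one, and their sum exceeds two.

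Since $u\coth u$ is increasing, $\sum_kc_ku_k\coth u_k\le u_d\coth u_d$. This proves (5).

For monotonicity, put $\tilde c_k=c_ku_k\coth u_k/\sum_jc_ju_j\coth u_j$, so that $0\le\tilde c_k\le1$. Then

$$
-T\Delta'(T)=\sum_ku_k\big[(1-\tilde c_k)\varphi'(u_k)+\tilde c_k\tilde\varphi'(u_k)\big]>0 .
$$

The two temperature limits follow from $\varphi(u)=u^2/6+O(u^4)$ at small $u$ and $\varphi(u)=\ln2u-1+o(1)$ at large $u$.

To prove (6), let $\epsilon$ be the lowest hopping eigenvalue of one half of the chain. Using its eigenvector on the left half as a trial field gives $h_{\min}\le\epsilon+g/2$. Hence $\lambda\le\epsilon+g$.

On vectors supported in the right half, the quadratic form of $\mathsf F$ is at least $\epsilon+\Lambda_0-\lambda\ge\Lambda_0-g$. By the min–max principle and (S2), at least $\ell$ of the frequencies satisfy $\omega_k\ge\Lambda_0-g$. Substitution in (5) gives (6). ∎

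## Supplementary Note 7. Reversal at high temperature

Let $g=0$, let $\mathsf V$ be the one-particle propagator, and put $\mathsf A=\mathsf V\mathsf M_{\Lambda_0}\mathsf V^\dagger$. Then

$$
\rho_C\propto e^{-d\Gamma(\mathsf A)/T},\qquad f_C\propto e^{-Qz^\dagger\mathsf Az/T}.
$$

At fixed $Q$, both states approach the uniform state as $T\to\infty$. Near that state, the multipliers depend smoothly on the constraints, because the covariance matrix of linearly independent centered constraints is positive definite.

To second order in $1/T$, the entropy deficit of the exact state is $1/(2T^2)$ times the squared norm of its centered Hamiltonian, here $d\Gamma(\mathsf A)$ or $Qz^\dagger\mathsf Az$. The norm is that of the normalized trace or of $L^2(\mu)$. For the maximum-entropy state, this Hamiltonian is replaced by its orthogonal projection onto the span of the constraints. Thus $2T^2\Sigma$ tends to the squared distance from that span.

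Decompose

$$
\mathsf A=a_0+a_1\chi+a_2\mathsf M_0+\mathsf A_\perp,
$$

with $\mathsf A_\perp$ Hilbert–Schmidt orthogonal to $1$, $\chi$, and $\mathsf M_0$. If $\mathsf A_\perp$ were zero, $\mathsf A$ would be real. Its simple ground state $z(\tau)$ would then be real up to a phase, contradicting (2). So $\mathsf A_\perp\ne0$.

For traceless Hermitian $\mathsf X,\mathsf X'$, unitary invariance and the variance of a single-site occupation give

$$
\frac{\operatorname{Tr}[d\Gamma(\mathsf X)\,d\Gamma(\mathsf X')]}{\Omega}=\frac{Q(Q+L)}{L(L+1)}\operatorname{tr}\mathsf X\mathsf X',\qquad
\int(z^\dagger\mathsf Xz)(z^\dagger\mathsf X'z)\,d\mu=\frac{\operatorname{tr}\mathsf X\mathsf X'}{L(L+1)}.
$$

The matrices $\mathsf A_\perp$ and $\mathsf M_0$ are traceless on each half. Their observables therefore average to zero in every quantum sector and on every classical level set of $x$. With $m=\operatorname{tr}\mathsf A_\perp^2/[L(L+1)]>0$, we obtain

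$$
2T^2\Sigma^{\rm Q}\to Q(Q+L)\,m,\qquad
2T^2\Sigma^{\rm cl}\to Q^2m+a_1^2Q^2\sum_r\pi_r\operatorname{Var}(x\,|\,A_r).
$$

The last term is bounded independently of $Q$ by (S4). Taking the ratio proves Proposition 3. ∎
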